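\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Ca}{\mathsf C}
\newcommand{\dd}{\mathrm d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Aut}{Aut}

\title[Almost ordinary Pryms of every prime degree]{Almost ordinary Prym varieties of cyclic covers of every prime degree}
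\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozman and Pries constructed unramified double covers with almost ordinary Prym variety over curves of given genus and $p$-rank, and asked what happens in odd degree. We answer their question. For all primes $\ell\neq p$ and all $g\geq 3$, every component of every $p$-rank stratum of $\cM_g$ contains a divisor of curves having an unramified $\ZZ/\ell$-cover whose Prym has the largest possible non-ordinary $p$-rank. For every $n$ prime to $p$, we determine the strata on which Raynaud's theta divisor can contain a point of order $n$; there are exactly four exceptions, all in genus $2$. We also determine, in every genus, which integers above a bound depending only on $p$ and $\ell$ are $p$-ranks of Pryms of unramified $\ZZ/\ell$-covers.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a prime $\ell\neq p$. A point of order $\ell$ on the Jacobian of a smooth curve $X/k$ of genus $g\geq 2$ defines an unramified $\ZZ/\ell$-cover $\pi:Y\to X$. The part of $J_Y$ complementary to $J_X$ is the Prym variety $P_\pi$, of dimension $(\ell-1)(g-1)$. This paper concerns the possible values of the $p$-rank $f'$ of $P_\pi$, and their dependence on the $p$-rank $f$ of $X$.

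The Galois action restricts $f'$. Let $d$ be the order of $p$ in $\FF_\ell^*$, and let $e\in\{d,2d\}$ be the order of the subgroup generated by $p$ and $-1$. Then the \emph{defect} of $P_\pi$ satisfies
\begin{equation}\label{Edefect}
\dim P_\pi-f'\in\{0,\ e,\ e+d,\ e+2d,\ \ldots\};
\end{equation}
see Section \ref{SHW}. We call $P_\pi$ \emph{almost ordinary} if its defect is $e$. When $\ell=2$ this is the usual condition $f'=\dim P_\pi-1$.

Write $\cM_g^f$ for the $p$-rank $f$ stratum of $\cM_g$, and $\Pi_\ell:\cR_{g,\ell}\to\cM_g$ for the moduli space of unramified $\ZZ/\ell$-covers. Nakajima \cite[Theorem 2]{Na} showed that the Pryms of the generic curve are ordinary. Ozman and Pries \cite[Theorem 1.1]{OP} extended this to the generic point of each component $S$ of $\cM_g^f$, for $(g,f)\neq(2,0)$. For $\ell=2$, with $f\geq 2$ if $p=3$, they also proved that almost ordinary Pryms occur in codimension one above $S$ \cite[Theorem 1.2]{OP}. They left open whether this holds for odd $\ell$, and asked for which $(g,f)$ a non-ordinary Prym exists at all \cite[Section 9.4]{OP}.

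Our first theorem holds for all $p$ and $\ell$.

\begin{theorem}\label{T1} (See Theorem \ref{Talmost})
Let $\ell\neq p$ be prime. Let $g\geq 3$ and $0\leq f\leq g$, and let $S$ be an irreducible component of $\cM_g^f$.
\begin{enumerate}
\item The locus in $\Pi_\ell^{-1}(S)$ where $P_\pi$ is almost ordinary is non-empty and pure of codimension $1$. The same holds when $g=f=2$.
\item For $1\leq a\leq g/3$, the locus in $\Pi_\ell^{-1}(S)$ where $P_\pi$ has defect $e+(a-1)d$ is non-empty and has a component of codimension $a$.
\end{enumerate}
\end{theorem}

By work of Raynaud \cite{Ra}, $X$ has an unramified $\ZZ/\ell$-cover with non-ordinary Prym exactly when his theta divisor $\Theta_X$ contains a point of order $\ell$. So the second theorem, which also allows composite orders, answers the existence question of Ozman and Pries completely.

\begin{theorem}\label{T2} (See Theorem \ref{Ttheta})
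Let $n\geq 2$ be prime to $p$. Let $g\geq 2$ and $0\leq f\leq g$, and let $S$ be an irreducible component of $\cM_g^f$. The locus in $S$ where $\Theta_X$ contains a point of order $n$ is empty if
\[g=2,\qquad f\leq 1,\qquad (p,n)\in\{(3,2),(2,3)\}.\]
In every other case it is non-empty and pure of codimension $1$.
\end{theorem}

The emptiness in the four listed cases is due to Faber and van der Geer \cite[Section 7.1]{FvdG} and Nakajima \cite[Section 6]{Na}. It shows that Theorem \ref{T1}(1) covers every pair $(g,f)$ for which its conclusion holds for all $p$ and $\ell$.

If $f$ is not prescribed, then \eqref{Edefect} is the only restriction on $f'$, apart from a bounded set of small values.

\begin{theorem}\label{T3} (See Section \ref{Slow})
Let $\ell\neq p$ be prime, $g\geq 2$, and $f'\geq 9\ell^2p^{2d}$. Then $f'$ is the $p$-rank of the Prym of an unramified $\ZZ/\ell$-cover of a smooth curve of genus $g$ if and only if $(\ell-1)(g-1)-f'\in\{0,e,e+d,e+2d,\ldots\}$.
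\end{theorem}

The paper is organized as follows. Section \ref{Sback} collects background. Section \ref{Sboundary} addresses the main difficulty for odd $\ell$. If a line bundle $L$ of order $\ell$ is trivial on a supersingular elliptic tail of a singular curve, then \emph{all} powers of $L$ lie on the theta divisor. We separate these conditions by an expansion to second order in the smoothing parameter, analogous to the degeneration formulas of Fay \cite{Fay} over $\mathbb C$.

Section \ref{Sg2} treats genus $2$ by a degree count, which extends the count of Faber and van der Geer for double covers \cite[Theorem 6.1]{FvdG}. Section \ref{Sg3} treats genus $3$. There we apply purity on $\cA_3$, where the Torelli map has contracted part of the boundary; this idea is Oort's \cite[Proposition 4.3]{FvdG}. Section \ref{Sglue} passes to higher genus by the clutching method of \cite{AP} and \cite[Section 7]{OP}. Section \ref{Slow} deduces Theorem \ref{T3} from Theorem \ref{T1}(2) using wildly ramified covers. Section \ref{Sopen} compares the results with earlier work and states what remains open.

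\section{Prym varieties and $p$-rank stratifications}\label{Sback}

\subsection{Generalized Hasse--Witt invariants}\label{SHW}

Let $X$ be a stable curve of compact type, or a smooth curve of genus one, over an algebraically closed field containing $k$. A \emph{torsion bundle} is a line bundle $L$ of finite order $n$ prime to $p$. Let $d$ be the order of $p$ modulo $n$ and put $q=p^d$.

Fix an isomorphism $L^n\simeq\cO$, and call an \'etale-local generator $\epsilon$ of $L$ \emph{flat} if $\epsilon^n=1$. We always use flat generators to view sections of $\omega_X\otimes L^i$ locally as differentials. The rule $u\epsilon^p\mapsto \Ca(u)\epsilon$ extends the Cartier operator $\Ca$. Sections killed by $\Ca$ are called \emph{exact}. Put
\[V(L)=H^0(X,\omega_X\otimes L),\qquad K(L)=\ker\big(\Ca:V(L^p)\to V(L)\big).\]
Then $\dim V(L)=g-1$ if $L\neq\cO$. Let $\delta(L)$ be the dimension of the largest subspace of $V(L)$ on which $\Ca^d$ is nilpotent. The number $\dim V(L)-\delta(L)$ is a generalized Hasse--Witt invariant. The $p$-rank of the cover defined by a finite group of torsion bundles is the sum of these numbers over the group.

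We have $K(L)=H^0(B\otimes L)$, where $B=F_*\cO/\cO$ is the sheaf of locally exact differentials. So $K(L)\neq 0$ exactly when the Frobenius twist of $L$ lies on Raynaud's theta divisor. We write this as $L\in\Theta_X$. We use the following standard facts.
\begin{enumerate}
\item[(D1)] $\delta(L^p)=\delta(L)\geq\dim K(L)$. Also, $\delta(L)>0$ if and only if $L^{p^j}\in\Theta_X$ for some $j$.
\item[(D2)] $K(L)$ and $\delta(L)$ are additive over the irreducible components of $X$. Indeed, a form killed by a power of $\Ca$ has no residues.
\item[(D3)] $\dim K(L)=\dim K(L^{-1})$. Indeed, on a smooth curve $\chi(B)=0$, and Raynaud's pairing $(\dd \phi,u')\mapsto\Ca(\phi u')$ makes $B$ its own Serre dual \cite[Section 4.1]{Ra}.
\item[(D4)] In genus one, $\delta(L)=0$ unless $L=\cO$ and $X$ is supersingular, in which case $\delta(L)=1$.
\end{enumerate}

If $L$ has order $\ell$, the defect of the corresponding Prym is $\sum_{i=1}^{\ell-1}\delta(L^i)$. So (D1) and (D3) give \eqref{Edefect}.

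\begin{definition}
Let $L$ have order $\ell$. The pair $(X,L)$ has \emph{type $0$} if $L^i\notin\Theta_X$ for all $i\not\equiv0\bmod\ell$. It has \emph{type $a\geq1$} if the following conditions hold: $\delta(L)=a$; $L^i\notin\Theta_X$ for $i\not\equiv 0,\pm1 \bmod\ell$; and, when $e=2d$, $\delta(L^{-1})=1$.
\end{definition}

A smooth pair of type $a\geq1$ has a Prym of defect $e+(a-1)d$.

\subsection{Families}\label{Sfam}

Let $\cM_g^c$ be the moduli stack of stable curves of compact type. Let $\Pi_n:\cR^c_{g,n}\to\cM_g^c$ be the finite \'etale cover parametrizing pairs $(X,L)$ with $L$ of order $n$. In a family, the spaces $V(L)$ form a vector bundle $\cV(L)$. The relative Cartier operator is a linear map $\cV(L^p)\to\cV(L)^{(p)}$, compatible with base change. Its determinant $h_L$ vanishes exactly where $L\in\Theta_X$.

The next lemma is the known purity theorem for Frobenius modules; compare \cite{Zi}.

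\begin{lemma}\label{Lpurity}
For a family of pairs $(X,L)$ over an irreducible variety $T$, the function $\delta(L)$ is upper semicontinuous. Each component of the locus $\delta(L)\geq a$ has codimension at most $a$.
\end{lemma}

\begin{proof}
We may assume that $T$ is affine. The fixed scheme of the $q$-linear Frobenius on the dual of $\cV(L)$ is affine and \'etale over $T$. Its geometric fibers are $\FF_q$-vector spaces of dimension $\dim V(L)-\delta(L)$. Let $r$ be the largest of these dimensions. The scheme of independent $r$-tuples is open and closed in the $r$-fold fiber product, so it is affine. It is a $\mathrm{GL}_r(\FF_q)$-torsor over the open set where $\delta(L)$ is minimal. That open set is therefore affine, and its complement is empty or pure of codimension one. Now repeat the argument on each component of the complement.
\end{proof}

We also need a test for $\delta(L)\geq 2$. Suppose that $L^{p^j}\notin\Theta_X$ for $0<j<d$, so that $\Ca^{d-1}:V(L)\to V(L^p)$ is bijective. The sequence $0\to\cO\to F_*\cO\to B\to0$ gives a map $\partial:K(L^{-1})\to H^1(L^{-1})=V(L)^*$. It identifies $K(L^{-1})$ with the annihilator of $\Ca V(L^p)$. Define
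\[\beta(u,u')=\langle \Ca^{1-d}u,\partial u'\rangle^p,\qquad u\in K(L),\ u'\in K(L^{-1}).\]
Then $\beta(\alpha u,\mu u')=\alpha^q\mu\,\beta(u,u')$ for scalars $\alpha,\mu$, and $\beta$ is the sum of the pairings of the components of $X$. It commutes with specialization, because the sequence defining $B$ commutes with base change for semistable curves \cite[Section 1.1.2]{To}. If $\dim K(L)=1$, then
\begin{equation}\label{Ebeta}
\beta=0\iff\delta(L)\geq2,
\end{equation}
since both conditions say that the kernel of $\Ca^d$ on $V(L)$ lies in its image.

\subsection{Earlier work on the $p$-rank strata}

\begin{theorem}\label{Tknown}
Let $g\geq2$. Let $S$ be an irreducible component of $\cM_g^f$, with closure $\bar S$ in $\cM_g^c$.
\begin{enumerate}
\item \cite[Theorem 2.3]{FvdG} The dimension of $S$ is $2g-3+f$.
\item \cite[Lemma 3.2, Proposition 3.4]{AP} Suppose $g=g_1+g_2$ and $f=f_1+f_2$, with $g_j\geq1$ and $0\leq f_j\leq g_j$. There are components $S_j$ of $\cM_{g_j}^{f_j}$ such that $\bar S$ contains every curve obtained by joining a curve of $S_1$ to a curve of $S_2$ at one point.
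\item \cite[Corollary 3.6]{AP} The closure $\bar S$ contains a chain of elliptic curves.
\item \cite[Theorem 1.1(1)]{OP} If $(g,f)\neq(2,0)$, then $\Pi_\ell^{-1}(S)$ is irreducible for each prime $\ell\neq p$.
\item \cite[Section 3.2]{AP} If $g\leq3$ and $(g,f)\neq(2,0)$, then $\cM_g^f$ is irreducible.
\end{enumerate}
\end{theorem}

\section{Exact differentials near the boundary}\label{Sboundary}

\subsection{Expansions at a node}

Let $R=k'[[\varpi]]$, with $k'\supset k$ algebraically closed, and let $v$ be its valuation. A \emph{smoothing} of a compact type curve $C\cup_xC'$ is a stable curve $\cX/R$ with this special fiber and with smooth generic fiber. Torsion bundles on the special fiber extend uniquely to $\cX$.

The completed local ring at the node $x$ is $R[[z,w]]/(zw-t)$. Here $0<v(t)<\infty$, and $z$ and $w$ restrict to coordinates on $C$ and $C'$. A section of $\omega_{\cX/R}$ near $x$ can be written as
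\[u=\Big(\sum_{j\geq0}c_jz^j+\sum_{j\geq1}b_jw^j\Big)\frac{\dd z}{z},\qquad b_j=b_j(u),\ c_j=c_j(u)\in R.\]
Its expansions on the two branches are
\begin{equation}\label{Eexp}
u=\Big(\sum c_jz^{j-1}+\sum b_jt^jz^{-j-1}\Big)\dd z=-\Big(\sum b_jw^{j-1}+\sum c_jt^jw^{-j-1}\Big)\dd w.
\end{equation}

Let $\ord_Cu$ be the largest $m$ such that $\varpi^m$ divides $u$ along $C-\{x\}$. The restriction of $\varpi^{-m}u$ to $C-\{x\}$ is the \emph{leading term} of $u$ on $C$. Its Laurent series at $x$ is obtained by dividing the first expansion in \eqref{Eexp} by $\varpi^m$ and reducing. The form $\Ca u$ lives on $\cX^{(p)}$ and depends $R$-linearly on $u$. So $\ord_C\Ca u\geq\ord_Cu$, with strict inequality if and only if the leading term is exact. The same definitions apply to $C'$.

We will subtract forms twisted by different torsion bundles which are trivial on $C'$. To do so, pull them back to an \'etale cover of $\cX$ on which these bundles have global flat generators, and fix one copy of $C'$ in its special fiber. We call a form on this cover, considered near this copy, a \emph{form along $C'$}.

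\subsection{Supersingular tails}

In this subsection, $C'=E$ is a supersingular elliptic curve. Its regular differential $\omega_E$ is exact.

\begin{lemma}\label{Ltail}
\begin{enumerate}
\item No exact form on $E$ has a double pole as its only pole.
\item Let $u$ be a form along $E$ with $b_1=0$ and $v(c_j)\geq m$ for all $j\geq1$. Then $\ord_E\Ca u\geq m+v(t)$, with equality if $v(c_1)=m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Raynaud's pairing of a form as in (1) with $\omega_E$ would have a simple pole as its only pole. This contradicts the residue theorem.

For (2), suppose that $\ord_Eu<m+v(t)$. By \eqref{Eexp}, the leading term of $u$ has at most a simple pole at $x$, so it is regular. It vanishes at $x$ because $b_1=0$, which is impossible on an elliptic curve. This proves the inequality. If $v(c_1)=m$, then $\ord_Eu=m+v(t)$ and the leading term has a double pole. By (1), it is not exact.
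\end{proof}

Let $L\notin\Theta_C$ be a torsion bundle on $C$, and let $x$ be a smooth point of $C$ with coordinate $z$. The map $\Ca:H^0(\omega_C\otimes L^p(2x))\to H^0(\omega_C\otimes L(x))$ has a non-zero kernel, for dimension reasons. An exact form has no residue, and $K(L)=0$. So the kernel is spanned by a unique form
\[\eta_L=\big(z^{-2}+s_L(x)+O(z)\big)\dd z.\]
The equality $s_L(x)=s_M(x)$ does not depend on $z$, since $\eta_L/\eta_M=1+(s_L-s_M)z^2+\cdots$. If $C$ is reducible, then $\eta_L$ is the corresponding form on the component containing $x$, extended by zero.

\begin{proposition}\label{Ptail}
Let $\cX$ be a smoothing of $C\cup_xE$. Let $L$ and $M$ be torsion bundles which are trivial on $E$, and whose restrictions to $C$ are not in $\Theta_C$. (The trivial bundle is allowed if $C$ is ordinary.)
\begin{enumerate}
\item If $h_L=0$ in $R$, then $v(h_M)\geq2v(t)$, with equality if $s_L(x)\neq s_M(x)$.
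\item Suppose that $C$ has genus one, and that the generic fiber has $p$-rank $0$ and is not superspecial. Then $v(h_L)=v(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
On the special fiber, $V(M)=V(M|_C)\oplus k'\omega_E$. The Cartier operator is bijective on the first summands and zero on the second. Lift $\omega_E^{(p)}$ to $u^*\in\cV(M)^{(p)}$. The preimage of $Ru^*$ in $\cV(M^p)$ has a generator $u_M$ which reduces to a non-zero multiple of $\omega_E$. Normalize it by $b_1(u_M)=1$. Then $\Ca u_M$ is a unit times $h_Mu^*$. Setting $m=v(h_M)\leq\infty$, we get
\[\ord_E\Ca u_M=m,\qquad \ord_C\Ca u_M\geq m.\]

If $\ord_Cu_M<\min(m,v(t))$, then the leading term of $u_M$ on $C$ is exact and has at most a simple pole. It is then regular, contrary to $M|_C\notin\Theta_C$. Hence
\begin{equation}\label{Ec}
v(c_j(u_M))\geq\ord_Cu_M\geq\min(m,v(t)).
\end{equation}
If $m>v(t)$, then \eqref{Eexp} shows that $u_M/t$ reduces to $\eta_M$ on $C$. So in that case $c_1(u_M)/t$ reduces to $s_M(x)$. Define $u_L$ in the same way.

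(1) Here $u_L$ is exact. By \eqref{Ec}, Lemma \ref{Ltail}(2) applies to $u_M-u_L$ and gives $m\geq\min(m,v(t))+v(t)$. Thus $m\geq2v(t)$. If $s_L(x)\neq s_M(x)$, then $c_1(u_M-u_L)$ has valuation $v(t)$, and the same lemma gives $m=2v(t)$.

(2) The regular exact differentials on $\cX$ form a free module of rank one. A generator $u_0$ reduces to a non-zero form $\alpha_1\omega_C+\alpha_2\omega_E$. By \eqref{Ebeta}, $\beta(u_0,u_0)=0$, so
\[\alpha_1^{p+1}\beta(\omega_C,\omega_C)+\alpha_2^{p+1}\beta(\omega_E,\omega_E)=0.\]
Both pairings are non-zero, again by \eqref{Ebeta}. So $\alpha_1\alpha_2\neq0$. We may thus assume that $b_1(u_0)=1$, and $c_1(u_0)$ is a unit. On the other hand, $c_1(u_L)$ is not a unit. Now apply Lemma \ref{Ltail}(2) to $u_L-u_0$, with $m=0$.
\end{proof}

\subsection{Covers which are non-trivial on both components}

When $e=2d$, the numbers $\delta(L)$ and $\delta(L^{-1})$ can differ. The next result lets us raise one without raising the other.

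\begin{proposition}\label{Pasym}
Suppose $e=2d$. Let $(C_1,L_1)$ and $(C_2,L_2)$ be smooth pairs of types $a\geq1$ and $1$. Join them at a general point $(x_1,x_2)\in C_1\times C_2$. If the generic fiber of a smoothing has $\delta(L)\geq2$, then it has $\delta(L^{-1})=1$.
\end{proposition}

\begin{proof}
By (D1) and (D3), $K(L_j)$ and $K(L_j^{-1})$ are lines. Choose generators $u_j$ and $u_j'$. Assume that none of them vanishes at the node, and put
\[\rho=\frac{u_1'(x_1)\,u_2(x_2)}{u_1(x_1)\,u_2'(x_2)}.\]
Then $\rho^\ell$ is a rational function on $C_1\times C_2$. It is non-constant because $L_1^p\not\simeq L_1^{-p}$. So we may assume that $\rho$ avoids any given finite set.

Let $u$ and $u'$ be exact sections of $\omega_{\cX/R}\otimes L^p$ and $\omega_{\cX/R}\otimes L^{-p}$. Write their reductions as $\alpha_1u_1+\alpha_2u_2$ and $\mu_1u_1'+\mu_2u_2'$. Raynaud's pairing of $u$ and $u'$ is a global section of the dualizing sheaf of $\cX^{(p)}$. By \eqref{Eexp}, its coefficient $c_0$ is
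\[\sum_{j\geq1,\ p\nmid j}\frac{t^j}{j}\big(c_j(u)b_j(u')-b_j(u)c_j(u')\big).\]
Modulo $t^p$, the curve $\cX^{(p)}$ is a union of two smooth curves meeting along a section. So this sum vanishes modulo $t^p$, by the residue theorem. Dividing by $t$ and reducing gives
\begin{equation}\label{Eres}
\alpha_1\mu_2=\rho\,\alpha_2\mu_1.
\end{equation}
If $\dim K(L)=2$ on the generic fiber, then all values of the $\alpha_j$ and $\mu_j$ occur, contradicting \eqref{Eres}. So $K(L)$ and $K(L^{-1})$ are lines there. Choose $u$ and $u'$ with non-zero reductions. By \eqref{Eres}, we can scale $u'$ so that $(\mu_1,\mu_2)=(\alpha_1,\rho\alpha_2)$.

Put $\beta_j=\beta(u_j,u_j')$ and $\beta_j'=\beta(u_j',u_j)$. Suppose that $\delta(L^{-1})\geq2$ on the generic fiber. Then \eqref{Ebeta}, applied to $L$ and to $L^{-1}$, gives
\[\beta_1\alpha_1^{q+1}+\rho\beta_2\alpha_2^{q+1}=0,\qquad \beta_1'\alpha_1^{q+1}+\rho^q\beta_2'\alpha_2^{q+1}=0.\]
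Hence $\rho^q\beta_1\beta_2'=\rho\beta_2\beta_1'$. But $\beta_2\beta_1'\neq0$, because $\delta(L_2)=\delta(L_1^{-1})=1$. So this equation holds for only finitely many $\rho$, and we may exclude them.
\end{proof}

\section{Ordinary Pryms, and the case of genus $2$}\label{Sg2}

\subsection{Supersingular curves of genus $2$}

Let $\varphi_r(n)$ be the number of elements of order $n$ in $(\ZZ/n)^r$. Let $S$ be a component of $\cM_2^0$. Since $\bar S$ is complete, there is a smooth projective curve $T$ with a finite surjection $T\to\bar S$. We may choose $T$ so that all $n$-torsion bundles are defined on the family over $T$. Let $\lambda$ be the degree of the Hodge bundle on $T$. It is positive, because the determinant of the Hodge bundle is ample on $\cA_2$ \cite{MB}.

\begin{proposition}\label{Pcount}
Let $n\geq2$ be prime to $p$. For each $L$ of order $n$, the section $h_L$ is non-zero on $T$. The total number of zeros of these sections at smooth fibers, counted with multiplicity, is
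\[\big((p-1)\varphi_4(n)-10\varphi_2(n)\big)\lambda.\]
This is positive unless $(p,n)$ is $(3,2)$ or $(2,3)$.
\end{proposition}

\begin{proof}
Mumford's relation $10\lambda=\delta_0+2\delta_1$ between divisor classes on $\overline{\cM}_2$ \cite{Mu} specializes to every characteristic. So $\sum v(t)=5\lambda>0$, where the sum is over the singular fibers of the family.

Consider a singular fiber. If $L$ is non-trivial on both components, then $h_L$ does not vanish there, by (D2) and (D4). For each of the other $2\varphi_2(n)$ choices of $L$, the section $h_L$ vanishes to order exactly $v(t)$. This follows from Proposition \ref{Ptail}(2), which applies because there are only finitely many superspecial curves. In particular, $h_L\neq0$.

Since $L$ is torsion, Grothendieck--Riemann--Roch gives $\deg\cV(L)=\deg\cV(L^p)=\lambda$. So each $h_L$ has $(p-1)\lambda$ zeros, and the formula follows. Finally, $\varphi_4(n)/\varphi_2(n)$ equals $5$ for $n=2$, equals $10$ for $n=3$, and exceeds $n^2$ for every $n\geq2$.
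\end{proof}

\subsection{Ordinary Pryms}

We need the following mild extension of \cite[Theorem 1.1]{OP}.

\begin{proposition}\label{Pord}
Let $g\geq2$ and $0\leq f\leq g$. If $X$ is a geometric generic point of a component $S$ of $\cM_g^f$, then $\Theta_X$ contains no non-trivial torsion bundle.
\end{proposition}

\begin{proof}
For $(g,f)=(2,0)$, this is part of Proposition \ref{Pcount}. Otherwise, let $Q$ be a component of $\Pi_n^{-1}(\bar S)$ and let $\ell$ be a prime dividing $n$. By Theorem \ref{Tknown}(4), the map $L\mapsto L^{n/\ell}$ sends $Q$ onto $\Pi_\ell^{-1}(\bar S)$. By Theorem \ref{Tknown}(3), $Q$ therefore contains a chain of elliptic curves with $L$ non-trivial on every component. At that point $h_L\neq0$, by (D2) and (D4).
\end{proof}

\subsection{Non-ordinary Pryms in genus $2$}

\begin{proposition}\label{Pg2}
Let $n\geq2$ be prime to $p$ and let $S$ be a component of $\cM_2^f$. If $f\leq1$, assume that $(p,n)\neq(3,2),(2,3)$. Then $h_L$ has a zero on $\Pi_n^{-1}(S)$.
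\end{proposition}

\begin{proof}
The case $f=0$ is Proposition \ref{Pcount}. For $f\geq1$, the stratum $\cM_2^f$ is irreducible. A smooth point of $p$-rank $0$ with $h_L=0$ lies on a curve in $\cR_{2,n}$ on which $h_L=h_\cO=0$. By Proposition \ref{Pord}, the generic point of this curve has $p$-rank $1$.

For $f=2$, note that $h_L$ vanishes at a reducible curve when $L$ is trivial on a supersingular component. It does not vanish at any union of two ordinary elliptic curves. So its zero locus in $\cR^c_{2,n}$ is a non-empty divisor with no component in the boundary. By Proposition \ref{Pord}, the generic points of this divisor are ordinary curves.
\end{proof}

\section{The case of genus $3$}\label{Sg3}

\subsection{A choice of supersingular elliptic curves}

Let $E$ be an elliptic curve and let $L$ have order $\ell$. Define
\[\Sigma(E,L)=\{\,i\in\FF_\ell^*/\{\pm1\}\ :\ i\neq1,\ s_{L^i}(x)=s_L(x)\,\}.\]
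By translation, this set does not depend on $x$.

Here is a formula for $s_L$, which also shows that $s_L=s_{L^{-1}}$. Pulling back by multiplication by $\ell$ identifies sections of $\omega_E\otimes L^p$ with eigenforms for a character $\chi_L$ of $E[\ell]$. The map $L\mapsto\chi_L$ is a group isomorphism. Let $\wp$ be the first coordinate of a Weierstrass equation. The form $\sum_a\chi_L(a)\wp(P-a)\,\omega_E$ has double poles along $E[\ell]$ and no residues. Since there is no non-zero regular eigenform, it is a multiple of the pullback of $\eta_L$. Therefore
\begin{equation}\label{Es}
s_L=\kappa_0+\kappa_1\sum_{0\neq a\in E[\ell]}\chi_L(a)\wp(a),
\end{equation}
where $\kappa_0$ and $\kappa_1\neq0$ do not depend on $L$.

\begin{lemma}\label{Lell}
\begin{enumerate}
\item If $E$ is the generic elliptic curve, then $\Sigma(E,L)=\emptyset$.
\item There are supersingular elliptic curves $E_0,E_1$, with line bundles $L_0,L_1$ of order $\ell$, such that $\Sigma(E_0,L_0)\cap\Sigma(E_1,L_1)=\emptyset$.
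\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\ell\geq5$. For $i\neq\pm1$ in $\FF_\ell^*$, put
\[G_i(E,L)=\sum_{a\neq0}\chi_L(a)\big(\wp(a)-\wp(a/i)\big).\]
By \eqref{Es}, $i\in\Sigma(E,L)$ if and only if $G_i(E,L)=0$. Now $\wp(a)\neq\wp(a/i)$, and the sum vanishes for the trivial character. By Fourier inversion, $G_i(E,L)\neq0$ for some $L$ of order $\ell$. Since the modular curve $Y_1(\ell)$ is irreducible in characteristic $p$ \cite{KM}, this proves (1).

For (2), let $E$ be supersingular and let $c\in k$. We first bound the number of $L$ with $s_L(x)=c$. Put $r=p$ if $p$ is odd, and $r=4$ if $p=2$. Let $F:E\to E^{(r)}$ be the $r$-power Frobenius. Let $\mathcal G\subset F_*\omega_E(2x)$ be the subsheaf of exact forms whose expansion $(\gamma_{-2}z^{-2}+\gamma_0+\cdots)\dd z$ at $x$ satisfies $\gamma_0=c\gamma_{-2}$. Since $r\geq3$, this is an $\cO_{E^{(r)}}$-submodule. It has rank $r-r/p$.

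Both $\mathcal G$ and the sheaf of regular exact forms have colength one in the sheaf of exact forms with at most a double pole at $x$. So $\chi(\mathcal G)=0$. Also $H^0(\mathcal G)=0$, by Lemma \ref{Ltail}(1). Hence the $L'\in\mathrm{Pic}^0(E^{(r)})$ with $H^0(\mathcal G\otimes L')\neq0$ form the support of a divisor whose degree is the rank of $\mathcal G$. If $s_L(x)=c$, then $\eta_L$ is such a section, for the $\ell$-torsion bundle $L'$ with $F^*L'=L^p$. So there are at most $r-r/p$ such $L$.

Thus $\Sigma(E,L)$ is empty if $p\leq3$, and it has at most $(p-3)/2$ elements if $p\geq5$. Assume from now on that $p\geq5$.

The $\wp(a)$ are integral over the ring of level one modular forms. So $\prod_LG_i(E,L)$ is a level one modular form of weight $2(\ell^2-1)$, and it is non-zero by (1). Give each pair $(E,L)$ the mass $1/|\Aut E|$, where $E$ runs over isomorphism classes and $L$ over all bundles of order $\ell$. By the valence formula, the pairs with $G_i(E,L)=0$ have total mass at most $2(\ell^2-1)/24$. By the Eichler--Deuring mass formula \cite[Section 12.4]{KM}, the supersingular pairs have total mass $(p-1)(\ell^2-1)/24$.

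Choose any supersingular pair $(E_0,L_0)$. The pairs at which $G_i$ vanishes for some $i\in\Sigma(E_0,L_0)$ have total mass at most $(p-3)(\ell^2-1)/24$. So some supersingular pair $(E_1,L_1)$ is not among them.
\end{proof}

\subsection{The base case}

Call a curve of compact type \emph{split} if all its components have genus at most one.

\begin{proposition}\label{Pg3}
Let $n\geq2$ be prime to $p$ and let $0\leq f\leq3$. There is an irreducible closed substack $W\subset\cR^c_{3,n}$ of dimension $2+f$ which contains a split curve, and whose generic point is a smooth curve of $p$-rank $f$ with $\delta(L)=1$. If $n=\ell$ is prime, then $W$ can be chosen so that its generic point has type $1$.
\end{proposition}

\begin{proof}
{\bf Descent to $\cA_3$:}
Let $N\geq3$ be a multiple of $n$ prime to $p$. Let $\cM$ and $\cA$ be the covers of $\cM_3^c$ and $\cA_3$ given by symplectic level $N$ structures. The Torelli map $\cM\to\cA$ is proper and surjective \cite{OU}. It is \'etale at smooth non-hyperelliptic curves \cite{OS}.

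Let $M$ be a non-zero $N$-torsion section. By the Torelli theorem, (D2) and (D3), the zero locus of $h_M$ is the preimage of a closed set $\cD_M\subset\cA$. This zero locus contains no boundary divisor, since each boundary divisor contains a chain of ordinary elliptic curves. So $\cD_M$ is a divisor in the smooth sixfold $\cA$.

Take supersingular elliptic curves $E_0,E_1,E_2$, and bundles $L_0,L_1$ of order $n$ on $E_0,E_1$. If $n=\ell$, choose them as in Lemma \ref{Lell}(2). Let $\xi\in\cA$ represent $E_0\times E_1\times E_2$, and let $L$ be the torsion section which equals $(L_0,L_1,\cO)$ at $\xi$. At every point of $\cM$ above $\xi$, the curve is split and $\delta(L^{\pm1})=1$. Put $\cD=\cD_L$, so that $\xi\in\cD$.

In the next three steps, we assume that $n=\ell$ and prove the following claim.
\begin{itemize}
\item[$(*)$] There is a point $\zeta\in\cD$ of $p$-rank $0$ which specializes to $\xi$, and which lies on no $\cD_{L^i}$ with $i\not\equiv0,\pm1$.
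\end{itemize}

\smallskip
{\bf Local coordinates:}
We work in a small affine neighborhood of $\xi$. Let $\cP$ be the smooth fourfold of products of an abelian surface near $E_0\times E_1$ with an elliptic curve near $E_2$. Let $\cP_0\subset\cP$ be the threefold on which the elliptic factor is $E_2$.

Choose a basis $\omega_0,\omega_1,\omega_2$ of the Hodge bundle. We require that, on $\cP$, the first two come from the surface and the third from the elliptic curve. We also require that $\omega_j$ comes from $E_j$ at $\xi$. Write the matrix of $\Ca$, with columns $\Ca\omega_j$, as
\[\Phi=\begin{pmatrix}A&y'\\ y&\tau\end{pmatrix},\qquad y=(y_0,y_1),\]
where $A$ is $2\times2$. Since $\xi$ is superspecial, $\Phi(\xi)=0$. The linear part of $\Phi$ is the Kodaira--Spencer map composed with a constant isomorphism; see \cite{Ko}. So, up to an invertible diagonal factor, it is the generic symmetric matrix. Both $y$ and $y'$ vanish on $\cP$. It follows that each of them generates the ideal of $\cP$. Hence $y'=Uy^{\mathsf T}$ for an invertible matrix $U$. Also, $\tau$ generates the ideal of $\cP_0$ in $\cP$.

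Put $H_0=\det\Phi$. For $i\not\equiv0$, let $H_i$ be a reduced equation of $\cD_{L^i}$. By (D2), $\cD_{L^i}\cap\cP=\cP_0$ as sets.

A \emph{test point} is a point $C\cup_xE_2$ of $\cM$ above $\cP_0$, where $x$ is a smooth point of $C$ not fixed by the hyperelliptic involution. Near such a point, the restriction of $h_{L^i}$ to the boundary divisor of the node $x$ is a unit times $\tau$, for $i\not\equiv0$. So $h_{L^i}$ defines a smooth divisor there. A test point is not a limit of smooth hyperelliptic curves, so the Torelli map is \'etale at all nearby smooth curves. Hence $H_i$ pulls back to a unit times $h_{L^i}$ near a test point. This holds for $i=0$ as well, by definition.

In particular, $H_1|_\cP$ is a unit times $\tau$. So $\cD$ is smooth, and the ideal of $\cP_0$ in $\cD$ is $\mathfrak a=(y_0,y_1)$.

\smallskip
{\bf Second order terms:}
A \emph{test arc} is a smoothing of a test point on which $h_L=0$. Every test point has one. Modulo $t$, a test arc lies in $\cP$. So $v(y_j)\geq v(t)$, and $\omega_0,\omega_1$ vanish modulo $t$ along $E_2$.

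Let $\omega=\alpha_0\omega_0+\alpha_1\omega_1$ with $\alpha_j\in R$, and suppose that its reduction to $C$ does not vanish at $x$. We show that
\begin{equation}\label{Efirst}
v(\alpha_0y_0+\alpha_1y_1)=v(t).
\end{equation}
Choose $\mu\in tR$ such that $b_1(\omega-\mu\omega_2)=0$. By Lemma \ref{Ltail}(2), $\Ca(\omega-\mu\omega_2)$ has order $v(t)$ along $E_2$. The forms $\omega_0^{(p)}$ and $\omega_1^{(p)}$ have order at least $pv(t)$ there. So the coefficient of $\omega_2^{(p)}$, which is $\alpha_0y_0+\alpha_1y_1-\mu\tau$, has valuation $v(t)$. Since $v(\mu\tau)>v(t)$, this proves \eqref{Efirst}.

For any $i$, including $i=0$, we can write $H_i|_\cD=\alpha_0y_0+\alpha_1y_1$. Suppose that $\alpha_0,\alpha_1$ are not both in $\mathfrak a$. Take a test arc with $C$ and $x$ general, so that $C$ is smooth and ordinary. Then $v(h_{L^i})=v(t)$ by \eqref{Efirst}, contradicting Proposition \ref{Ptail}(1). Hence
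\[H_i|_\cD=Q_i(y_0,y_1)\]
for a quadratic form $Q_i$ with coefficients in $\cO_\cD$. Now $H_0=\tau\det A-y\adj(A)y'$ and $\det A\notin\mathfrak a$. So we also get $\tau|_\cD\in\mathfrak a^2$.

Let $i\not\equiv0,\pm1$. By the choice of $L_0$ and $L_1$, there is a test point above $\xi$, with $x$ on $E_0$ or on $E_1$, such that $s_L(x)\neq s_{L^i}(x)$. On a test arc through it, $v(H_i)=2v(t)$ by Proposition \ref{Ptail}(1). Therefore the coefficients of $Q_i$ do not all vanish at $\xi$.

\smallskip
{\bf A slice:}
For a general $c\in k$, let $Z\subset\cD$ be the smooth fourfold $y_1=cy_0$. It contains $\cP_0$ as the divisor $y_0=0$. For $i\not\equiv0,\pm1$, the function $H_i|_Z=y_0^2Q_i(1,c)$ has no zeros near $\xi$ outside $\cP_0$. On $Z$ we have $\tau=y_0^2\tau'$ and $H_0=y_0^2H'$, where
\[H'=\tau'\det A-(1,c)\adj(A)\,U\,(1,c)^{\mathsf T}.\]
Since $A(\xi)=0$, the threefold $H'=0$ passes through $\xi$. Its points have $p$-rank at most $2$. By purity of the $p$-rank, its $p$-rank $0$ locus contains a curve $\Gamma$ through $\xi$.

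The $p$-rank $0$ locus of $\cP_0$ is a finite union of curves. At the generic point of each of them, $A$ has rank one. There $\det A=0$ and $\adj(A)U$ has rank one, so $H'$ is a product of two non-zero polynomials in $c$. As $c$ is general, $H'$ vanishes on none of these curves. So $\Gamma\not\subset\cP_0$, and the generic point $\zeta$ of $\Gamma$ satisfies $(*)$.

\smallskip
{\bf Conclusion:}
If $n$ is composite, put $\zeta=\xi$. The locus $\cA^{\leq f}$ of $p$-rank at most $f$ is pure of dimension $3+f$ \cite[Theorem 7]{Ko}. Let $W'$ be a component of $\cD\cap\cA^{\leq f}$ containing $\zeta$. Then $\dim W'\geq2+f$.

The decomposable points of $\cA^{\leq f}$ form a set of dimension at most $1+f$. By Proposition \ref{Pord}, $\dim(\cD\cap\cA^{\leq j})\leq2+j$ for every $j$. So $\dim W'=2+f$, and the generic point of $W'$ is the Jacobian of a smooth curve of $p$-rank exactly $f$. Let $W$ be the closure of the corresponding pair $(X,L)$. By properness, $W$ contains a point above $\xi$. Thus $\delta(L^{\pm1})=1$ at the generic point of $W$. If $n=\ell$, this point has type $1$ by $(*)$.
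\end{proof}

\section{Non-ordinary Pryms in arbitrary genus}\label{Sglue}

\subsection{Clutching}

For $g\geq2$, let $Z_g(f,a)\subset\cR^c_{g,n}$ be the closed locus where the $p$-rank is at most $f$ and $\delta(L)\geq a$. An \emph{$(f,a)$-component} is an irreducible component of $Z_g(f,a)$ which has dimension $2g-3+f-a$, and whose generic point is a smooth curve of $p$-rank $f$ with $\delta(L)=a$. For $g=1$, an $(f,0)$-component is a component of the moduli space of elliptic curves of $p$-rank $f$ with a point of order $n$. In both cases, the triples $(X,L,x)$ with $x\in X$ form a family of dimension $2g-2+f-a$.

By Proposition \ref{Pord}, each component of $\Pi_n^{-1}(\bar S)$ is an $(f,0)$-component. For the same reason, the substack $W$ of Proposition \ref{Pg3} is an $(f,1)$-component.

\begin{lemma}\label{Lglue}
Let $S,S_1,S_2$ be as in Theorem \ref{Tknown}(2). For $j=1,2$, let $W_j$ be an $(f_j,a_j)$-component lying above $\bar S_j$. Then there is an $(f,a_1+a_2)$-component above $\bar S$ which contains all pairs obtained by joining a pair in $W_1$ to a pair in $W_2$.
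\end{lemma}

\begin{proof}
Put $a=a_1+a_2$. The joined pairs form an irreducible substack $\mathcal K$ of $\Pi_n^{-1}(\bar S)$, of dimension $2g-4+f-a$. Near the generic point of $\mathcal K$, the intersection of $Z_g(f,a)$ with the boundary divisor equals $\mathcal K$. This follows from (D2) and semicontinuity. So each component of $Z_g(f,a)$ containing $\mathcal K$ has dimension at most $\dim\mathcal K+1$.

By Lemma \ref{Lpurity}, $\mathcal K$ lies in a component $W$ of $Z_g(f,a)\cap\Pi_n^{-1}(\bar S)$ of dimension at least $\dim\mathcal K+1$. Hence $W$ is a component of $Z_g(f,a)$ of the required dimension, and it is not contained in the boundary. By semicontinuity, its generic point has $p$-rank $f$ and $\delta(L)=a$.
\end{proof}

\subsection{Torsion points on the theta divisor}

\begin{theorem}\label{Ttheta}
Let $n\geq2$ be prime to $p$, let $g\geq2$, and let $S$ be a component of $\cM_g^f$. Outside the four cases listed in Theorem \ref{T2}, the zero locus of $h_L$ in $\Pi_n^{-1}(S)$ is non-empty and pure of codimension $1$.
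\end{theorem}

\begin{proof}
By Proposition \ref{Pord}, it suffices to find one zero. For $g=2$, use Proposition \ref{Pg2}. For $g=3$, Proposition \ref{Pg3} gives an $(f,1)$-component above $\bar S$. For $g\geq4$, so does Lemma \ref{Lglue}, with $g_2=3$ and $(a_1,a_2)=(0,1)$. At the generic point of this component, $L^{p^j}\in\Theta_X$ for some $j$, and $L^{p^j}$ has order $n$.
\end{proof}

Since $\Pi_n$ is finite, Theorem \ref{T2} follows from Theorem \ref{Ttheta} and the emptiness results of \cite[Section 7.1]{FvdG} and \cite[Section 6]{Na}.

\subsection{Almost ordinary Pryms}

\begin{theorem}\label{Talmost}
Let $n=\ell$ be prime and let $S$ be a component of $\cM_g^f$. Suppose that $0\leq3a\leq g$, or that $(g,f,a)=(2,2,1)$. Then there is an $(f,a)$-component above $\bar S$ which contains a split curve and whose generic point has type $a$.
\end{theorem}

\begin{proof}
Suppose first that $(g,f,a)=(2,2,1)$. By Lemma \ref{Lell}(1), we can choose $(E_0,L_0)$ with $\Sigma(E_0,L_0)=\emptyset$. Attach a supersingular tail on which $L$ is trivial. Let $W$ be a component of the divisor $h_L=0$ through this point. Its generic point is smooth and ordinary, as in the proof of Proposition \ref{Pg2}, and it has $\delta(L^{\pm1})=1$. By Proposition \ref{Ptail}(1), $h_{L^i}\neq0$ on $W$ for $i\not\equiv0,\pm1$.

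For the other cases we use induction on $a$, allowing $g=1$. The case $a=0$ follows from (D4), Proposition \ref{Pord} and Theorem \ref{Tknown}(3). The case $(g,a)=(3,1)$ is Proposition \ref{Pg3}.

Now let $a\geq1$ and $g\geq4$. Apply Theorem \ref{Tknown}(2) with $g_1=g-3$ and $g_2=3$. By induction, there is a component $W_1$ of type $a-1$ above $\bar S_1$. By Proposition \ref{Pg3}, there is a component $W_2$ of type $1$ above $\bar S_2$. Lemma \ref{Lglue} gives an $(f,a)$-component $W$. It contains a split curve, because $W_1$ and $W_2$ do.

By (D2) and semicontinuity, $L^i\notin\Theta_X$ at the generic point of $W$ for $i\not\equiv0,\pm1$. It remains to check that $\delta(L^{-1})=1$ there when $e=2d$. If $a=1$, this follows from semicontinuity. If $a\geq2$, choose a smoothing of a geometric generic point of $\mathcal K$ whose generic fiber maps to the generic point of $W$, and apply Proposition \ref{Pasym}.
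\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Near a point of type $a\geq1$, the defect equals $e+(a-1)d$ exactly where $\delta(L)=a$. So part (2), and the non-emptiness in part (1), follow from Theorem \ref{Talmost}. By \eqref{Edefect} and semicontinuity, the almost ordinary locus is open in the zero locus of $\prod_{i\not\equiv0}h_{L^i}$. That zero locus is pure of codimension $1$, by Proposition \ref{Pord}.
\end{proof}

\section{Pryms with low $p$-rank}\label{Slow}

To prove Theorem \ref{T3}, we pull back the covers of Theorem \ref{Talmost} along a wildly ramified map. Raising the conductors of this map increases the genus and leaves the $p$-ranks unchanged. Recall that $q=p^d$, so that $\ell$ divides $q-1$. We write $f_C$ for the $p$-rank of a curve $C$.

\begin{lemma}\label{Lwild}
Let $X_0$ be a smooth curve of genus $g_0\geq2$, and let $Z\to X_0$ be the cover defined by a line bundle $\Psi$ of order $q-1$. Let $r\geq2g_0$, and let $m_1,\ldots,m_r$ be positive integers prime to $p$. Then there is a cover $X\to X_0$ of degree $q$, totally ramified above $r$ points, whose genus $g$ satisfies
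\[g-1=q(g_0-1)+\frac{q-1}{2}\sum_{j=1}^r(m_j+1),\]
and which has the following property.

Let $Y_0\to X_0$ be the cover defined by a bundle of order $\ell$ not in $\langle\Psi\rangle$, and put $Z'=Z\times_{X_0}Y_0$. Then the Prym of $Y=X\times_{X_0}Y_0\to X$ has $p$-rank
\[(f_{Y_0}-f_{X_0})+(f_{Z'}-f_Z)+(\ell-1)(q-1)r.\]
\end{lemma}

\begin{proof}
Choose distinct points $P_1,\ldots,P_r\in X_0$. The bundle $\Psi(\sum m_jP_j)$ has degree at least $2g_0$, so it has a section which vanishes at no $P_j$. This section is a function $\phi$ on $Z$ with poles of order $m_j$ above $P_j$ and no other poles. The group $\mathrm{Gal}(Z/X_0)$ acts on $\phi$ through an isomorphism with $\FF_q^*$.

Let $\tilde X\to Z$ be the cover $y^q-y=\phi$. It is totally ramified at the $(q-1)r$ poles of $\phi$, with different exponents $(q-1)(m_j+1)$. Moreover $\tilde X\to X_0$ is Galois with group $G=\FF_q\rtimes\FF_q^*$. Put $X=\tilde X/\FF_q^*$.

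There is an isomorphism of permutation representations
\[\mathbb Q[G]\oplus\mathbb Q^{q-1}\simeq\mathbb Q[G/\FF_q]\oplus\mathbb Q[G/\FF_q^*]^{q-1}.\]
By \cite{KR}, it gives an isogeny $J_{\tilde X}\times J_{X_0}^{q-1}\sim J_Z\times J_X^{q-1}$. Comparing dimensions and using the Riemann--Hurwitz formula gives the genus of $X$.

The Deuring--Shafarevich formula \cite{Su} gives $f_{\tilde X}-1=q(f_Z-1)+(q-1)^2r$. Hence
\[f_X=f_{X_0}+f_Z-1+(q-1)r.\]
The curve $Z'$ is connected. So the same computation applies over $Y_0$, with $\ell r$ branch points, and gives $f_Y=f_{Y_0}+f_{Z'}-1+(q-1)\ell r$. Subtracting proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The condition is necessary by \eqref{Edefect}. Conversely, put $D=(\ell-1)(g-1)-f'$. If $D=0$, use a general curve. Otherwise write
\[D=(\ell-1)(q-1)b+D_0,\qquad D_0=e+(a-1)d,\]
with $b\geq0$ and $1\leq a\leq(\ell-1)(q-1)/d$. Put $N=g-1-(q-1)b$. Then $(\ell-1)N=f'+D_0$, so $N\geq9\ell q^2$.

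Choose $g_0$ with $3a\leq g_0\leq3a+q-2$ and $g_0-1\equiv N\bmod(q-1)$. Then $g_0<3\ell q$, so $N\geq3qg_0$. Hence
\[N=q(g_0-1)+(q-1)r\]
for an integer $r\geq2g_0$.

Let $W$ be a component of type $a$ in genus $g_0$, given by Theorem \ref{Talmost}. Take a split curve in $W$. On each of its elliptic components $E$, choose a bundle of order $q-1$ which generates a subgroup meeting $\langle L|_E\rangle$ trivially. These bundles define a torsion bundle $\Psi$. By (D2) and (D4),
\begin{equation}\label{Epsi}
L^i\Psi^j\neq\cO\quad\text{and}\quad\delta(L^i\Psi^j)=0\qquad\text{for all $i$ and all $j\not\equiv0\bmod(q-1)$}.
\end{equation}
The bundle $\Psi$ extends over an \'etale neighborhood in $W$. So there is a smooth pair $(X_0,L)$ of type $a$, with a bundle $\Psi$ of order $q-1$ satisfying \eqref{Epsi}.

Let $Y_0\to X_0$ be defined by $L\Psi^{(q-1)/\ell}$. By \eqref{Epsi},
\[f_{Y_0}-f_{X_0}=(\ell-1)(g_0-1),\qquad f_{Z'}-f_Z=(\ell-1)(q-1)(g_0-1)-D_0.\]
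Put $(m_1,m_2)=(2b+1,1)$ if $p\nmid2b+1$, and $(m_1,m_2)=(2b,2)$ otherwise. Put $m_j=1$ for $j\geq3$. All the $m_j$ are positive and prime to $p$. Lemma \ref{Lwild} now gives a curve of genus $1+N+(q-1)b=g$, with an unramified $\ZZ/\ell$-cover whose Prym has $p$-rank $(\ell-1)N-D_0=f'$.
\end{proof}

\section{Comparison with previous work and open questions}\label{Sopen}

\subsection{Comparison}

Pop and Sa\"idi \cite[Proposition 2.3]{PS} obtain non-ordinary Pryms over a given curve, under suitable hypotheses, for infinitely many primes $\ell$. They do not control $\ell$ or the $p$-rank of the Prym. In Theorem \ref{T1} both are prescribed, while the curve varies in $S$.

For $\ell=2$, Theorem \ref{T1}(1) removes the hypothesis $f\geq2$ for $p=3$ from \cite[Theorem 1.2]{OP} when $g\geq3$. For $\ell=2$ and suitable $p$, defects larger than those of Theorem \ref{T1}(2) are obtained in \cite[Application 1.3]{OP} and \cite{CEG}, above some component of $\cM_g^f$.

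\subsection{Open questions}

We have not determined all triples $(g,f,f')$ which occur. Theorem \ref{T3} does not prescribe $f$, and we do not claim that the bound $g/3$ in Theorem \ref{T1}(2) is optimal. Two more specific questions remain.

The Pryms of Proposition \ref{Pg2} are automatically almost ordinary when $p$ and $-1$ generate $\FF_\ell^*$. Otherwise our method does not determine their $p$-rank for $f\leq1$.

\begin{question}
Suppose $\{p,\ell\}\neq\{2,3\}$ and $f\leq1$. Is there always a smooth curve of genus $2$ and $p$-rank $f$ with an almost ordinary Prym?
\end{question}

The lower bound on $f'$ in Theorem \ref{T3} cannot simply be omitted. For example, let $g=2$, $\ell=5$ and $p\equiv1\bmod5$. Then $\delta(L^i)=\delta(L^{-i})\in\{0,1\}$, so the defect is even. Thus $f'=1$ does not occur, although \eqref{Edefect} allows it.

\begin{question}
For fixed $p$ and $\ell$ and all sufficiently large $g$, does every $f'\geq0$ allowed by \eqref{Edefect} occur?
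\end{question}

\begin{thebibliography}{99}

\bibitem{AP} J.~Achter and R.~Pries, \emph{Monodromy of the $p$-rank strata of the moduli space of curves}, Int. Math. Res. Not. (2008), no.~15, Art. ID rnn053.

\bibitem{CEG} T.~O.~Celik, Y.~Elias, B.~G\"une\c{s}, R.~Newton, E.~Ozman, R.~Pries and L.~Thomas, \emph{Non-ordinary curves with a Prym variety of low $p$-rank}, in Women in Numbers Europe II, Springer, 2018; arXiv:1708.03652.

\bibitem{FvdG} C.~Faber and G.~van der Geer, \emph{Complete subvarieties of moduli spaces and the Prym map}, J. Reine Angew. Math. \textbf{573} (2004), 117--137.

\bibitem{Fay} J.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem{KR} E.~Kani and M.~Rosen, \emph{Idempotent relations and factors of Jacobians}, Math. Ann. \textbf{284} (1989), 307--327.

\bibitem{KM} N.~Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Stud. 108, Princeton University Press, 1985.

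\bibitem{Ko} N.~Koblitz, \emph{$p$-adic variation of the zeta-function over families of varieties defined over finite fields}, Compositio Math. \textbf{31} (1975), 119--218.

\bibitem{MB} L.~Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque \textbf{129} (1985).

\bibitem{Mu} D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in Arithmetic and Geometry II, Birkh\"auser, 1983, 271--328.

\bibitem{Na} S.~Nakajima, \emph{On generalized Hasse--Witt invariants of an algebraic curve}, in Galois Groups and their Representations, Adv. Stud. Pure Math. 2, 1983, 69--88.

\bibitem{OS} F.~Oort and J.~Steenbrink, \emph{The local Torelli problem for algebraic curves}, in Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers, Sijthoff \& Noordhoff, 1980, 157--204.

\bibitem{OU} F.~Oort and K.~Ueno, \emph{Principally polarized abelian varieties of dimension two or three are Jacobian varieties}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{20} (1973), 377--381.

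\bibitem{OP} E.~Ozman and R.~Pries, \emph{Ordinary and almost ordinary Prym varieties}, Asian J. Math. \textbf{23} (2019), 455--477; arXiv:1502.05959.

\bibitem{PS} F.~Pop and M.~Sa\"idi, \emph{On the specialization homomorphism of fundamental groups of curves in positive characteristic}, in Galois Groups and Fundamental Groups, MSRI Publ. 41, 2003, 107--118.

\bibitem{Ra} M.~Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem{Su} D.~Subrao, \emph{The $p$-rank of Artin--Schreier curves}, Manuscripta Math. \textbf{16} (1975), 169--193.

\bibitem{To} J.~Tong, \emph{Diviseur th\^eta et formes diff\'erentielles}, Math. Z. \textbf{264} (2010), 521--569; arXiv:0712.2046.

\bibitem{Zi} T.~Zink, \emph{On the slope filtration}, Duke Math. J. \textbf{109} (2001), 79--95.

\end{thebibliography}

\end{document}
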